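\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\CEP}{\textsf{CEP}}
\newcommand{\f}{\varphi}
\newcommand{\The}{\Theta}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Vsi}{\mathcal{V}_{\mathrm{SI}}}
\newcommand{\Vfsi}{\mathcal{V}_{\mathrm{FSI}}}
\newcommand{\Wsi}{\mathcal{W}_{\mathrm{SI}}}
\newcommand{\Qrsi}{\mathcal{Q}_{\mathrm{RSI}}}
\newcommand{\cg}[1]{\mathrm{Cg}_{\m{#1}}}
\DeclareMathOperator{\Con}{Con}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

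\setlist[enumerate]{leftmargin=1.2cm, itemsep=0cm, topsep=0.15cm}

\begin{document}

\begin{frontmatter}

\title{Congruence extension and subdirectly irreducible algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the question of whether a congruence-distributive variety has the congruence extension property (\CEP) whenever its subdirectly irreducible members do. Davey proved in 1977 that this is so if these members form an elementary class. First, we prove that his hypothesis can be dropped for every congruence-distributive variety of countable signature, and for every variety with a lattice reduct. We also obtain a corresponding criterion for congruence-modular varieties. We then show that the bound on the signature is sharp, by constructing an arithmetical variety with $\aleph_1$ operation symbols that lacks the \CEP{} although all its subdirectly irreducible members have it. Finally, we show that, already in countable signatures, the transfer fails for congruence-permutable varieties and for relatively congruence-distributive quasivarieties.
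\end{abstract}

\end{frontmatter}


\section{Introduction}\label{s:intro}

This paper concerns the problem of recognizing the congruence extension property of a variety from its subdirectly irreducible members. The property is closely tied to amalgamation and injectivity in algebra (see~\cite{KMPT83}) and corresponds to local deduction theorems in logic (see~\cite{Met25}). Since the subdirectly irreducible algebras are usually the best understood members of a variety, it is natural to ask if only these need to be tested. Day showed in 1973 that in general the answer is negative~\cite{Day73}. For congruence-distributive varieties, positive answers have been obtained under additional hypotheses or for larger test classes~\cite{Dav77,Kis85,FM24}, but, to the best of our knowledge, the question itself has remained open. We show here that the answer is positive for countable signatures and negative for signatures of cardinality $\aleph_1$.

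Let us fix some terminology; all undefined notions can be found in~\cite{BS81}. We write $\Con\m{A}$ for the congruence lattice of an algebra $\m{A}$, $\Delta_A$ and $\nabla_A$ for its least and greatest elements, and $\cg{A}(R)$ for the congruence generated by $R\subseteq A^2$. The algebra $\m{A}$ is \emph{subdirectly irreducible} if $\Delta_A$ is completely meet-irreducible, and \emph{finitely subdirectly irreducible} if $\Delta_A$ is meet-irreducible. The members of a variety $\V$ with these properties form classes $\Vsi\subseteq\Vfsi$. We call $\V$ \emph{locally countable} if its finitely generated members are at most countable. Every variety of countable signature is locally countable, as is every locally finite variety.

A congruence $\The$ of a subalgebra $\m{A}$ of $\m{B}$ \emph{extends to} $\m{B}$ if $\The=\Phi\cap A^2$ for some $\Phi\in\Con\m{B}$. If all congruences of all subalgebras of $\m{B}$ extend to $\m{B}$, then $\m{B}$ has the \emph{congruence extension property} (\CEP). This property is clearly inherited by subalgebras, and we attribute it to a class of algebras when it holds for each member.

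Davey proved that a congruence-distributive variety $\V$ has the \CEP{} provided that $\Vsi$ has the \CEP{} and is an elementary class~\cite[Theorem~3.3]{Dav77}. Kiss generalized this theorem to congruence-modular varieties, with a criterion involving ultraproducts of subdirectly irreducible algebras~\cite[Theorem~2.3]{Kis85}. More recently, Fussner and Metcalfe proved that an arbitrary congruence-distributive variety $\V$ has the \CEP{} if the larger class $\Vfsi$ does~\cite[Corollary~2.4]{FM24}. The obstacle to working with $\Vsi$ itself can be seen in J\'onsson's Lemma~\cite{Jon67}. Given a subalgebra $\m{A}$ of $\m{B}\in\V$ and a completely meet-irreducible $\The\in\Con\m{A}$, J\'onsson's argument produces a homomorphism $\f\colon\m{B}\to\m{S}$ with $\ker(\f)\cap A^2\subseteq\The$, and if $\m{S}$ has the \CEP, then $\The$ extends to $\m{B}$. However, $\m{S}$ is only an ultraproduct of members of $\Vsi$. Moreover, even in a finite signature, a countable member of $\Vfsi$ need not embed into any member of $\Vsi$ (Remark~\ref{r:fsi}).

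In Section~\ref{s:hom}, we prove that $\m{S}$ can nevertheless be taken to be subdirectly irreducible if $\m{A}$ is countable (Theorem~\ref{t:hom}) or $\V$ has a lattice reduct (Proposition~\ref{p:lattice}). In Section~\ref{s:transfer}, we deduce that a congruence-distributive variety $\V$ that is locally countable or has a lattice reduct has the \CEP{} if and only if $\Vsi$ does (Theorem~\ref{t:main}). For these varieties, this removes the hypothesis from Davey's theorem and strengthens the theorem of Fussner and Metcalfe. We also prove that a locally countable congruence-modular variety $\V$ has the \CEP{} if and only if $\Vsi$ has the \CEP{} and $\V$ satisfies two commutator conditions due to Kiss (Theorem~\ref{t:modular}).

In Section~\ref{s:uncountable}, we construct an arithmetical (i.e., congruence-distributive and congruence-permutable) variety $\V$ with $\aleph_1$ operation symbols such that $\Vsi$ has the \CEP{} and $\V$ does not (Theorem~\ref{t:aleph}). Hence countability is exactly the right restriction on the size of the signature.

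Finally, in Section~\ref{s:further}, we show that two other natural generalizations fail already in countable signatures. There is a congruence-permutable variety without the \CEP{} in which every subdirectly irreducible algebra generates a variety with the \CEP{} (Theorem~\ref{t:permutable}). Also, although the theorem of Fussner and Metcalfe holds for relatively congruence-distributive quasivarieties~\cite[Theorem~2.3]{FM24}, its test class cannot be reduced in that setting to the relatively subdirectly irreducible algebras (Theorem~\ref{t:quasi}).


\section{Homomorphisms into Subdirectly Irreducible Algebras}\label{s:hom}

We begin by collecting the required facts about a congruence-modular variety $\V$. By~\cite{Day69}, there are terms $m_0,\dots,m_k$, called \emph{Day terms}, such that $\V$ satisfies $m_0(x,y,z,w)\approx x$, $m_k(x,y,z,w)\approx w$, and
\begin{align*}
m_i(x,y,y,x)&\approx x &&\text{for all } i\le k,\\
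m_i(x,x,w,w)&\approx m_{i+1}(x,x,w,w) &&\text{for even } i<k,\\
m_i(x,y,y,w)&\approx m_{i+1}(x,y,y,w) &&\text{for odd } i<k.
\end{align*}
For $\m{A}\in\V$ and $\Phi,\Psi\in\Con\m{A}$, the \emph{commutator} $[\Phi,\Psi]$ is the least $\The\in\Con\m{A}$ such that for every polynomial $t(x,\bar y)$ of $\m{A}$, every $\lan c,d\ran\in\Phi$, and all tuples $\bar a,\bar b$ that are related coordinatewise by $\Psi$,
\[
\lan t(c,\bar a),t(c,\bar b)\ran\in\The\ \Longrightarrow\ \lan t(d,\bar a),t(d,\bar b)\ran\in\The.
\]
The commutator preserves joins in each argument and satisfies $[\Phi,\Psi]\subseteq\Phi\cap\Psi$, with equality if $\V$ is congruence-distributive (see~\cite{FM87}).

If $\The\in\Con\m{A}$ is completely meet-irreducible, we denote by $\The^*$ the least congruence properly containing it, and call $\The$ \emph{non-Abelian} if $[\The^*,\The^*]\not\subseteq\The$. In a congruence-distributive variety, every completely meet-irreducible congruence is non-Abelian.

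For the next two lemmas, fix a congruence-modular variety $\V$, a subalgebra $\m{A}$ of some $\m{C}\in\V$, and a non-Abelian completely meet-irreducible $\The\in\Con\m{A}$. An \emph{$A$-polynomial} is a polynomial operation of $\m{C}$ with parameters from $A$. The restrictions to $A$ of the $A$-polynomials are precisely the polynomials of $\m{A}$. We call a unary $A$-polynomial $f$ \emph{separating} if $\lan f(c),f(d)\ran\notin\The$ for some $\lan c,d\ran\in\The^*$.

Our aim is to find, for a suitable $\m{C}$, two distinct elements that are identified by $\cg{C}(a,b)$ for every $\lan a,b\ran\in A^2\setminus\The$. Bounding the derivations of a common consequence of several principal congruences is a theme of Baker's work~\cite{Bak77}. We will instead shrink the range of a separating polynomial, as is done for finite algebras in tame congruence theory~\cite{HM88}. The use of Day terms in the first lemma follows the description of generators of the commutator in~\cite[Chapter~4]{FM87}.

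\begin{Lemma}\label{l:range}
For any $\lan a,b\ran\in A^2\setminus\The$, there exists a separating $A$-polynomial $f$ such that $f[C]$ is contained in a single class of $\cg{C}(a,b)$.
\end{Lemma}
\begin{proof}
Let $\Psi:=\cg{A}(a,b)$. Then $\The^*\subseteq\The\vee\Psi$, so
\[
[\The^*,\The^*]\subseteq[\The^*,\The]\vee[\The^*,\Psi]\subseteq\The\vee[\The^*,\Psi].
\]
Since $\The$ is non-Abelian, $[\The^*,\Psi]\not\subseteq\The$. Hence there exist an $A$-polynomial $t$, a pair $\lan c,d\ran\in\The^*$, and tuples $\bar a,\bar b$ related coordinatewise by $\Psi$ such that, writing
\[
r:=t(c,\bar a),\quad s:=t(c,\bar b),\quad p:=t(d,\bar a),\quad q:=t(d,\bar b),
\]
we have $\lan r,s\ran\in\The$ and $\lan p,q\ran\notin\The$. For $i\le k$, define
\[
f_i(x):=m_i(p,t(x,\bar a),t(x,\bar b),q).
\]
Since $\Psi\subseteq\cg{C}(a,b)$, for every $x\in C$, the element $f_i(x)$ is congruent modulo $\cg{C}(a,b)$ to $m_i(p,t(x,\bar a),t(x,\bar a),p)=p$.

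It remains to show that some $f_i$ is separating. Observe that $f_i(d)=m_i(p,p,q,q)$ and that $f_i(c)=m_i(p,r,s,q)$ is congruent modulo $\The$ to $m_i(p,r,r,q)$. So $f_i(d)=f_{i+1}(d)$ for even $i<k$, and $\lan f_i(c),f_{i+1}(c)\ran\in\The$ for odd $i<k$. If $\lan f_i(c),f_i(d)\ran\in\The$ for all $i\le k$, it follows that $\lan p,q\ran=\lan f_0(d),f_k(d)\ran\in\The$, a contradiction.
\end{proof}

\begin{Lemma}\label{l:compose}
For any separating $A$-polynomials $f$ and $g$, there exists a unary $A$-polynomial $h$ such that the composite $ghf$ is separating.
\end{Lemma}
\begin{proof}
Choose $\lan c,d\ran\in\The^*$ with $\lan f(c),f(d)\ran\notin\The$. As the latter pair belongs to $\The^*$, we have $\The^*=\The\vee\cg{A}(f(c),f(d))$. Hence $\The^*$ is generated as an equivalence relation by $\The$ and the pairs $\lan hf(c),hf(d)\ran$, where $h$ ranges over the unary $A$-polynomials. The equivalence relation
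\[
\{\lan x,y\ran\in A^2\mid\lan g(x),g(y)\ran\in\The\}
\]
contains $\The$ but not $\The^*$, so it omits one of these pairs. For the corresponding $h$, we obtain $\lan ghf(c),ghf(d)\ran\notin\The$.
\end{proof}

These lemmas yield the principal result of this section, in which the signature and the cardinality of $\m{B}$ are arbitrary.

\begin{Theorem}\label{t:hom}
Let $\V$ be a congruence-modular variety, let $\m{A}$ be a countable subalgebra of $\m{B}\in\V$, and let $\The\in\Con\m{A}$ be completely meet-irreducible and non-Abelian. Then there exist an $\m{S}\in\Vsi$ and a homomorphism $\f\colon\m{B}\to\m{S}$ such that $\ker(\f)\cap A^2\subseteq\The$.
\end{Theorem}
\begin{proof}
Let $\m{C}\in\V$ be the quotient of $\m{B}^\N$ that identifies two sequences if they agree in all but finitely many coordinates. Using the constant sequences, we regard $\m{B}$, and hence $\m{A}$, as a subalgebra of $\m{C}$. Note that $A$-polynomials are computed coordinatewise on representatives.

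Enumerate the non-empty set $A^2\setminus\The$, possibly with repetitions, as $\{\lan a_n,b_n\ran\mid n\in\N\}$, and let $f_n$ be the $A$-polynomial supplied by Lemma~\ref{l:range} for $\lan a_n,b_n\ran$. By Lemma~\ref{l:compose}, we can successively choose unary $A$-polynomials $h_0,h_1,\dots$ such that all of
\[
g_0:=f_0,\qquad g_{n+1}:=g_nh_nf_{n+1}\quad(n\in\N)
\]
are separating. Two properties follow directly from this definition:
\begin{enumerate}[label=(\roman*)]
\item $g_0[A]\supseteq g_1[A]\supseteq g_2[A]\supseteq\cdots$;
\item $g_n[C]$ is contained in a single class of $\cg{C}(a_n,b_n)$, since it is the image of $f_n[C]$ under a polynomial of $\m{C}$.
\end{enumerate}
As $g_n$ is separating, there are distinct $u_n,v_n\in g_n[A]$. Let $u,v\in C$ be represented by the sequences $(u_n)_{n\in\N}$ and $(v_n)_{n\in\N}$. Then $u\neq v$.

Fix $j\in\N$. By (i), there exists for each $n\ge j$ an $x_n\in A$ with $u_n=g_j(x_n)$. Choosing $x_0,\dots,x_{j-1}\in A$ arbitrarily, the sequence $(x_n)_{n\in\N}$ represents an $x\in C$ with $u=g_j(x)$. Similarly, $v\in g_j[C]$, so $\lan u,v\ran\in\cg{C}(a_j,b_j)$, by (ii). We have therefore shown that
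\begin{equation}\label{e:common}
u\ne v\quad\text{and}\quad\lan u,v\ran\in\cg{C}(a,b)\ \text{ for all }\lan a,b\ran\in A^2\setminus\The.
\end{equation}
By Zorn's Lemma, there is a $\Phi\in\Con\m{C}$ that is maximal subject to $\lan u,v\ran\notin\Phi$. Then $\m{S}:=\m{C}/\Phi\in\Vsi$, and $\Phi\cap A^2\subseteq\The$, by~\eqref{e:common}. So we may take $\f$ to be the restriction to $\m{B}$ of the quotient map.
\end{proof}

If $\V$ has a lattice reduct, that is, binary terms $\wedge$ and $\vee$ satisfying the lattice axioms, then no countability assumption is needed.

\begin{Proposition}\label{p:lattice}
Let $\V$ be a variety with a lattice reduct, let $\m{A}$ be any subalgebra of $\m{B}\in\V$, and let $\The\in\Con\m{A}$ be completely meet-irreducible. Then there exist an $\m{S}\in\Vsi$ and a homomorphism $\f\colon\m{B}\to\m{S}$ such that $\ker(\f)\cap A^2\subseteq\The$.
\end{Proposition}
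\begin{proof}
Choose $\lan c,d\ran\in\The^*\setminus\The$ with $c<d$ and let $P:=A^2\setminus\The$. For each $p\in P$, we have $\lan c,d\ran\in\The\vee\cg{A}(p)$, so we can fix a finite chain $Z_p$ in $\m{A}$ from $c$ to $d$ whose consecutive elements are related by $\The$ or by $\cg{A}(p)$. Let $E_p$ be the set of pairs $\lan z,z'\ran\notin\The$ such that $z<z'$ are consecutive in $Z_p$. Then $E_p\subseteq\cg{A}(p)$. Consider the following formula with parameters from $A$:
\[
\delta_p(u,v):\qquad\exists s\,\exists t\bigvee_{\lan z,z'\ran\in E_p}\bigl((z\vee s)\wedge t\le u<v\le(z'\vee s)\wedge t\bigr).
\]
We claim that for each finite $P_0\subseteq P$, there is a pair $\lan u,v\ran\in A^2\setminus\The$ with $c\le u<v\le d$ that satisfies $\delta_p$ in $\m{A}$ for all $p\in P_0$. For $P_0=\emptyset$, take $\lan c,d\ran$. Suppose that $\lan u,v\ran$ is suitable for $P_0$ and let $q\in P$. The map $z\mapsto(z\vee u)\wedge v$ sends $Z_q$ to a chain from $u$ to $v$, and hence sends some consecutive pair to a pair $\lan u',v'\ran\notin\The$. That consecutive pair must belong to $E_q$, so $\delta_q(u',v')$ holds. Since $u\le u'<v'\le v$, also $\delta_p(u',v')$ holds for all $p\in P_0$. The claim follows by induction.

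By compactness, some elementary extension $\m{C}$ of $\m{B}$ has elements $u,v$ satisfying $\delta_p$ for all $p\in P$. Since congruence classes of a lattice are convex, \eqref{e:common} holds, and we conclude as in the proof of Theorem~\ref{t:hom}.
\end{proof}


\section{Transfer of the Congruence Extension Property}\label{s:transfer}

To apply these results, we need two elementary observations. The first is a finitely generated version of a familiar reduction (cf.~\cite[Lemma~1.3]{Kis85} and~\cite[Lemma~2.1]{FM24}).

\begin{Lemma}\label{l:basic}
Let $\m{B}$ be any algebra.
\begin{enumerate}[label=(\alph*)]
\item If every completely meet-irreducible congruence of every finitely generated subalgebra of $\m{B}$ extends to $\m{B}$, then $\m{B}$ has the \CEP.
\item Let $\The$ be a congruence of a subalgebra $\m{A}$ of $\m{B}$. If there is a homomorphism $\f\colon\m{B}\to\m{S}$ such that $\m{S}$ has the \CEP{} and $\ker(\f)\cap A^2\subseteq\The$, then $\The$ extends to $\m{B}$.
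\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Suppose that a congruence $\The_0$ of a subalgebra $\m{A}_0$ does not extend to $\m{B}$. Then there exist a pair $\lan c,d\ran\in A_0^2\setminus\The_0$ and a finite $R\subseteq\The_0$ with $\lan c,d\ran\in\cg{B}(R)$. Let $\m{A}$ be generated by $c$, $d$, and the elements occurring in $R$, and let $\The\in\Con\m{A}$ be maximal subject to containing $\The_0\cap A^2$ and omitting $\lan c,d\ran$. Then $\The$ is completely meet-irreducible and, since $R\subseteq\The$, does not extend to $\m{B}$.

(b) By the correspondence theorem, $\The$ is the preimage in $A^2$ of a congruence of $\f[\m{A}]$. Extend the latter to a congruence of $\m{S}$ and take its preimage under $\f$.
\end{proof}

We can now give the positive part of our answer.

\begin{Theorem}\label{t:main}
Let $\V$ be a congruence-distributive variety that is locally countable (for example, of countable signature) or has a lattice reduct. Then $\V$ has the congruence extension property if and only if $\Vsi$ does.
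\end{Theorem}
\begin{proof}
Suppose that $\Vsi$ has the \CEP. Let $\m{A}$ be a finitely generated subalgebra of $\m{B}\in\V$ and let $\The\in\Con\m{A}$ be completely meet-irreducible. By congruence-distributivity, $\The$ is non-Abelian. Hence Theorem~\ref{t:hom} or Proposition~\ref{p:lattice} provides a homomorphism $\f$ from $\m{B}$ to a member of $\Vsi$ with $\ker(\f)\cap A^2\subseteq\The$, and $\The$ extends to $\m{B}$, by Lemma~\ref{l:basic}(b). So $\V$ has the \CEP, by Lemma~\ref{l:basic}(a). The converse is trivial.
\end{proof}

\begin{Corollary}
Let $\V$ be a congruence-distributive variety of countable signature. If every non-trivial subalgebra of a member of $\Vsi$ is simple, then $\V$ has the congruence extension property.
\end{Corollary}

\begin{Remark}\label{r:fsi}
Theorem~\ref{t:main} cannot be obtained from~\cite[Corollary~2.4]{FM24} by embedding members of $\Vfsi$ into members of $\Vsi$. Let $\m{A}$ be the Boolean ring of finite subsets of $\N$, expanded by the constant $e:=\{0\}$ and the endomorphism $\sigma(x):=\{n+1\mid n\in x\}$, and let $\V$ be the congruence-distributive variety that it generates. Congruences in $\V$ correspond to ideals closed under $\sigma$. In $\m{A}$, these form a chain, so $\m{A}\in\Vfsi$. In any member of $\V$, the elements $\sigma^n(e)$ are pairwise orthogonal, so the $\sigma$-closed ideals $I_n$ generated by $\{\sigma^j(e)\mid j\ge n\}$ satisfy $\bigcap_{n\in\N}I_n=\{0\}$. Hence each member of $\Vsi$ satisfies $\sigma^n(e)=0$ for some $n$, and $\m{A}$ embeds into none of them.
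\end{Remark}

Let us turn next to congruence-modular varieties. Kiss proved in~\cite{Kis85} that if such a variety $\V$ has the \CEP, then it satisfies the following conditions:
\begin{enumerate}
\item[(C2)] $[\Phi,\Psi]=\Phi\cap\Psi\cap[\nabla_A,\nabla_A]$ for all $\m{A}\in\V$ and $\Phi,\Psi\in\Con\m{A}$;
\item[(S)] $[\nabla_A,\nabla_A]=[\nabla_B,\nabla_B]\cap A^2$ for all $\m{B}\in\V$ and subalgebras $\m{A}$ of $\m{B}$.
\end{enumerate}
An algebra $\m{D}\in\V$ is \emph{Abelian} if $[\nabla_D,\nabla_D]=\Delta_D$; in particular, $\m{B}/[\nabla_B,\nabla_B]$ is Abelian for any $\m{B}\in\V$. An Abelian algebra $\m{D}\in\V$ carries an Abelian group structure, with any prescribed element as zero, such that $x-y+z$ is a term operation and each basic operation has the form $r_1(x_1)+\dots+r_n(x_n)+c$ for group endomorphisms $r_1,\dots,r_n$~\cite[Chapter~5]{FM87}. It follows, as is well known, that $\m{D}$ has the \CEP. Indeed, given a congruence $\The$ of a subalgebra, choose the zero in that subalgebra. Then the $\The$-class of zero is a subgroup preserved by all the maps $r_i$, and its cosets in $D$ are the classes of a congruence extending $\The$.

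\begin{Theorem}\label{t:modular}
For any locally countable congruence-modular variety $\V$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\V$ has the congruence extension property.
\item $\Vsi$ has the congruence extension property and $\V$ satisfies (C2) and (S).
\end{enumerate}
\end{Theorem}
\begin{proof}
(1)\,$\Rightarrow$\,(2). This is the result of Kiss stated above.

(2)\,$\Rightarrow$\,(1). Let $\m{A}$ be a finitely generated subalgebra of $\m{B}\in\V$ and let $\The\in\Con\m{A}$ be completely meet-irreducible. By Lemma~\ref{l:basic}(a), it suffices to show that $\The$ extends to $\m{B}$. If $\The$ is non-Abelian, this follows from Theorem~\ref{t:hom} and Lemma~\ref{l:basic}(b). Otherwise, $\The^*\cap[\nabla_A,\nabla_A]=[\The^*,\The^*]\subseteq\The$, by (C2), and modularity gives
\[
\The^*\cap(\The\vee[\nabla_A,\nabla_A])=\The\vee(\The^*\cap[\nabla_A,\nabla_A])=\The.
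\]
As $\The$ is meet-irreducible, $[\nabla_A,\nabla_A]\subseteq\The$. Hence $[\nabla_B,\nabla_B]\cap A^2\subseteq\The$, by (S), and Lemma~\ref{l:basic}(b) applies to the quotient map from $\m{B}$ onto the Abelian algebra $\m{B}/[\nabla_B,\nabla_B]$.
\end{proof}


\section{Uncountable Signatures}\label{s:uncountable}

Our counterexamples are all derived from Boolean rings, which are not assumed to have a unit and are ordered by $a\le b:\Longleftrightarrow ab=a$. By an \emph{expanded Boolean ring}, we mean a Boolean ring $\lan R,+,\cdot,0\ran$ together with any number of constants and unary operations, where the latter are ring endomorphisms. Its congruences correspond to its \emph{closed ideals}, that is, the ring ideals closed under the unary operations, and form a distributive lattice. The following fact is standard.

\begin{Lemma}\label{l:boolean}
Every expanded Boolean ring has the congruence extension property.
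\end{Lemma}
\begin{proof}
If $I$ is a closed ideal of a subalgebra $\m{A}$ of $\m{R}$, then $\{b\in R\mid b\le a\text{ for some }a\in I\}$ is a closed ideal of $\m{R}$ whose intersection with $A$ is $I$.
\end{proof}

Let $\W$ be the variety of expanded Boolean rings
\[
\m{R}=\lan R,+,\cdot,0,1,\lambda,\rho,(e_\alpha)_{\alpha<\omega_1}\ran
\]
such that $1$ is a unit, $\lambda$ and $\rho$ are ring endomorphisms preserving $1$, and $e_\alpha e_\beta=0$ whenever $\alpha\ne\beta$. Let $\Omega$ be the countable set of finite words over $\{\lambda,\rho\}$, and note that each word determines a ring endomorphism of each member of $\W$.

\begin{Lemma}\label{l:vanish}
For each $\m{R}\in\Wsi$, there exists an $\alpha<\omega_1$ such that $e_\alpha=0$ in $\m{R}$.
\end{Lemma}
\begin{proof}
Suppose not. Choose a non-zero element $u$ of the least non-zero closed ideal of $\m{R}$, and a ring homomorphism $\eta$ from $R$ to the two-element field $\FF$ with $\eta(u)=1$. For each $\alpha<\omega_1$, the ring ideal generated by $\{w(e_\alpha)\mid w\in\Omega\}$ is closed and non-zero, and hence contains $u$. So $\eta(w_\alpha(e_\alpha))=1$ for some $w_\alpha\in\Omega$. Since $\Omega$ is countable, there are $\alpha\neq\beta$ with $w_\alpha=w_\beta$. But then $1=\eta(w_\alpha(e_\alpha e_\beta))=\eta(0)=0$.
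\end{proof}

Next, we single out a member $\m{M}$ of $\W$. Its universe is the $\FF$-vector space whose basis consists of the finite partial functions from $\Omega$ to $\omega_1$. The product of basis elements $p$ and $q$ is $p\cup q$ if this is a function, and $0$ otherwise. Extending bilinearly yields a commutative ring of characteristic two that is spanned by idempotents, and is therefore Boolean; its unit is the empty function. Let $\lambda$ and $\rho$ be the linear maps given on the basis by
\[
\lambda(p):=\{\lan\lambda w,\alpha\ran\mid\lan w,\alpha\ran\in p\},\qquad
\rho(p):=\{\lan\rho w,\alpha\ran\mid\lan w,\alpha\ran\in p\},
\]
and let $e_\alpha$ be the partial function that is defined only at the empty word, with value $\alpha$. Then $\m{M}\in\W$.

Let $\chi\colon M\to\FF$ be the linear map sending every basis element to $1$, and define the term $x*y:=\lambda(x)\cdot\rho(y)$. For basis elements $p$ and $q$, the functions $\lambda(p)$ and $\rho(q)$ have disjoint domains, so $p*q$ is again a basis element. Hence for all $a,b\in M$ and $\alpha<\omega_1$,
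\begin{equation}\label{e:chi}
\begin{gathered}
\chi(a*b)=\chi(a)\chi(b),\qquad\chi(\lambda(a))=\chi(\rho(a))=\chi(a),\\
\chi(e_\alpha)=\chi(1)=1.
\end{gathered}
\end{equation}
Call a term $t(x_1,\dots,x_n)$ in the signature of $\W$ \emph{admissible} if there is a (necessarily unique) map $\hat t\colon\FF^n\to\FF$ such that for all $a_1,\dots,a_n\in M$,
\[
\chi(t^{\m{M}}(a_1,\dots,a_n))=\hat t(\chi(a_1),\dots,\chi(a_n)).
\]
The admissible terms include the variables, $0$, $1$, and $x+y$, and are closed under composition.

Consider the signature, of cardinality $\aleph_1$, with one operation symbol for each admissible term. Each $\m{R}\in\W$ determines an algebra $\m{R}^\circ$ of this signature with universe $R$, in which the symbol for $t$ is interpreted as $t^{\m{R}}$. For the rest of this section, let $\V$ be the variety generated by $\{\m{R}^\circ\mid\m{R}\in\W\}$. The maps $\hat t$ define an algebra $\m{2}$ with universe $\FF$, and $\chi\colon\m{M}^\circ\to\m{2}$ is a surjective homomorphism. In particular, $\m{2}\in\V$.

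\begin{Lemma}\label{l:majority}
There is an admissible term $m(x,y,z)$ that is a majority term for $\W$. Hence $\V$ is arithmetical and $\hat m$ is the majority operation on $\FF$.
\end{Lemma}
\begin{proof}
Define
\[
x\sqcap y:=xy+\bigl((xy)*(xy)\bigr)+(x*y).
\]
By~\eqref{e:chi}, $\chi(a\sqcap b)=\chi(ab)+\chi(ab)^2+\chi(a)\chi(b)=\chi(a)\chi(b)$ for all $a,b\in M$, so this term is admissible. Moreover, $\W$ satisfies $x\sqcap x\approx x$ and $x\sqcap0\approx0\sqcap x\approx0$. Hence $m(x,y,z):=z+((x+z)\sqcap(y+z))$ is an admissible majority term. Since $\V$ also has the Maltsev term $x+y+z$, it is arithmetical. The last assertion holds because $\m{2}\in\V$.
\end{proof}

\begin{Lemma}\label{l:fail}
The variety $\V$ does not have the congruence extension property.
\end{Lemma}
\begin{proof}
Let $\m{N}\in\W$ be the product ring $M\times M$ with constants $\lan e_\alpha,e_\alpha\ran$ and
\[
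\lambda(\lan a,b\ran):=\lan\lambda(a),\lambda(a)\ran,\qquad\rho(\lan a,b\ran):=\lan\rho(b),\rho(b)\ran.
\]
Using the diagonal embedding, regard $\m{M}$ as a subalgebra of $\m{N}$, and $\m{M}^\circ$ as a subalgebra of $\m{N}^\circ$. The congruence $\The:=\ker(\chi)$ of $\m{M}^\circ$ contains $\lan e_0,1\ran$ and $\lan e_1,1\ran$, but not $\lan0,1\ran$.

By~\eqref{e:chi} and Lemma~\ref{l:majority}, the term $q(x,y,z):=m(\lambda(x),\rho(x),yz)$ is admissible, with $\hat q(x,y,z)=x$. For the element $u:=\lan1,0\ran$ of $N$, we have $\lambda(u)=1$ and $\rho(u)=0$, so
\[
q(u,e_0,e_1)=m(1,0,0)=0\quad\text{and}\quad q(u,1,1)=m(1,0,1)=1.
\]
Hence every congruence of $\m{N}^\circ$ containing $\The$ identifies $0$ and $1$, and $\The$ does not extend to $\m{N}^\circ$.
\end{proof}

It remains to locate the subdirectly irreducible members of $\V$.

\begin{Lemma}\label{l:si}
Every $\m{S}\in\Vsi$ is isomorphic to $\m{2}$ or embeds into $\m{R}^\circ$ for some $\m{R}\in\Wsi$.
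\end{Lemma}
\begin{proof}
Let $\m{G}$ be the free algebra of $\W$ over an infinite set $X$ with $|X|\ge|S|$, and let $\m{F}$ be the subalgebra of $\m{G}^\circ$ generated by $X$. The elements of $F$ are those represented by admissible terms. An equation holds in $\V$ if and only if the corresponding equation between admissible terms holds in $\W$, so $\m{F}$ is free in $\V$ over $X$. Hence $\m{S}\cong\m{F}/\Phi$ for some completely meet-irreducible $\Phi\in\Con\m{F}$.

Let $\Pi$ be the intersection of the kernels of all homomorphisms from $\m{F}$ to $\m{2}$. Any pair $\lan f,g\ran\in\Pi$ is represented by admissible terms $f(\bar x)$ and $g(\bar x)$ with $\hat f=\hat g$. Since $\hat m$ is a majority operation, the term
\[
m(f(\bar x),g(\bar x),t(y,\bar x,\bar z))
\]
is then admissible for \emph{every} term $t$ in the signature of $\W$. Consequently, for every $\lan f,g\ran\in\Pi$ and every unary polynomial $p$ of $\m{G}$, the map
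\[
y\mapsto m(f,g,p(y))
\]
restricts to a polynomial of $\m{F}$. It also maps all of $G$ into $F$, since each value of $p$ is represented by a term over $X$. Let $H$ be the set of all these maps and define
\[
\Psi:=\{\lan a,b\ran\in G^2\mid\lan h(a),h(b)\ran\in\Phi\text{ for all }h\in H\}.
\]
This equivalence relation is preserved by the unary polynomials of $\m{G}$, so $\Psi\in\Con\m{G}$. Since each $h\in H$ restricts to a polynomial of $\m{F}$, also $\Phi\subseteq\Psi$. Moreover, $\Psi\cap\Pi\subseteq\Phi$: for $\lan f,g\ran\in\Psi\cap\Pi$, taking $h(y):=m(f,g,y)$ gives $\lan f,g\ran=\lan h(f),h(g)\ran\in\Phi$. By the distributivity of $\Con\m{F}$,
\[
\Phi=\Phi\vee((\Psi\cap F^2)\cap\Pi)=(\Psi\cap F^2)\cap(\Phi\vee\Pi),
\]
and therefore $\Pi\subseteq\Phi$ or $\Phi=\Psi\cap F^2$.

In the first case, $\m{S}$ belongs to the variety generated by $\m{2}$, and $\m{S}\cong\m{2}$, by J\'onsson's Lemma. In the second case, $\m{S}$ embeds into $(\m{G}/\Psi)^\circ$. A subdirect representation of $\m{G}/\Psi$ then yields an embedding of $\m{S}$ into a product of algebras $\m{R}^\circ$ with $\m{R}\in\Wsi$, and $\m{S}$, being subdirectly irreducible, embeds into one of the factors.
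\end{proof}

Together, these lemmas give the negative part of our answer.

\begin{Theorem}\label{t:aleph}
There exists an arithmetical variety $\V$ with $\aleph_1$ operation symbols such that $\Vsi$ has the congruence extension property and $\V$ does not.
\end{Theorem}
\begin{proof}
The algebra $\m{2}$ has no proper subalgebras and hence has the \CEP. By Lemmas~\ref{l:majority}--\ref{l:si}, it therefore suffices to show that $\m{R}^\circ$ has the \CEP{} for each $\m{R}\in\Wsi$. Using Lemma~\ref{l:vanish}, choose $\alpha<\omega_1$ such that $e_\alpha=0$ in $\m{R}$. For any term $t$ in the signature of $\W$, the term $t':=t+(e_\alpha*t)$ is admissible, since $\chi$ sends all its values in $\m{M}$ to $0$, by~\eqref{e:chi}. But $t$ and $t'$ define the same operation on $\m{R}$. Hence $\m{R}^\circ$ and $\m{R}$ have the same term operations, and $\m{R}^\circ$ has the \CEP, by Lemma~\ref{l:boolean}.
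\end{proof}


\section{Congruence-Permutable Varieties and Quasivarieties}\label{s:further}

We now return to countable signatures. Our first example shows that in Theorem~\ref{t:modular}, it is not enough to check (C2) and (S) in the varieties generated by single subdirectly irreducible algebras. It also shows that the \CEP{} for a congruence-modular variety cannot be tested on squares, or any other powers, of its subdirectly irreducible members.

\begin{Theorem}\label{t:permutable}
There exists a congruence-permutable variety $\V$ of countable signature without the congruence extension property such that every member of $\Vsi$ is finite and generates a variety with the congruence extension property.
\end{Theorem}
\begin{proof}
Let $B$ be the $\FF$-vector space of finitely supported sequences $x=(x_0,x_1,\dots)$, with standard basis $\varepsilon_0,\varepsilon_1,\dots$. Let $\chi(x):=\sum_ix_i\in\FF$ and $A:=\{x\in B\mid x_0=0\}$. Call an operation $f$ of positive arity on $B$, or on some $\FF^{n+1}$, \emph{triangular} if $f(0,\dots,0)=0$ and, for each $j$, coordinate $j$ of its value depends only on coordinates $0,\dots,j$ of its arguments. Call an operation on $B$ \emph{special} if it is triangular, has finite range, and maps tuples from $A$ into $\chi^{-1}(0)$. A special operation depends on only finitely many coordinates of its arguments, so there are countably many such operations. Let $\m{B}$ be the expansion of $\lan B,+,0\ran$ by all special operations. The variety $\V$ generated by $\m{B}$ has the Maltsev term $x+y+z$.

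The set $A$ is the universe of a subalgebra $\m{A}$ of $\m{B}$, and $\The:=\{\lan x,y\ran\in A^2\mid\chi(x)=\chi(y)\}$ is a congruence of $\m{A}$. It contains $\lan\varepsilon_1+\varepsilon_2,0\ran$, but not $\lan\varepsilon_1,0\ran$. The operation $q(x,y):=x_0y_1\varepsilon_1$ is special and satisfies $q(\varepsilon_0,\varepsilon_1+\varepsilon_2)=\varepsilon_1$ and $q(\varepsilon_0,0)=0$. Hence $\The$ does not extend to $\m{B}$.

Now let $\m{S}\in\Vsi$. Its congruences are determined by their classes of $0$, which we call ideals. For $n\in\N$, consider the additive special operation
\[
\pi_n(x):=(x_0,\dots,x_n,x_0+\dots+x_n,0,0,\dots).
\]
For each special $f$, the equation $\pi_n(f(x,y,\dots))\approx\pi_n(f(\pi_n(x),\pi_n(y),\dots))$ holds in $\m{B}$. So the kernel of $\pi_n$ is a congruence of every member of $\V$, and $K_n:=\{a\in S\mid\pi_n(a)=0\}$ is an ideal. Let $J$ be the set of all values of special operations in $\m{S}$. Since $f(\bar x)+g(\bar y)$ is special whenever $f$ and $g$ are, $J$ is a subgroup, and hence also an ideal.

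\medskip\noindent
{\bf Claim.} $J\cap\bigcap_{n\in\N}K_n=\{0\}$.

\medskip\noindent
{\em Proof of claim.} Let $a=f(\bar b)$ belong to this intersection, where $f$ is special, and choose $n$ such that all values of $f$ in $\m{B}$ vanish beyond coordinate $n$. Define an operation on $B$ by
\[
g(\bar x,y):=\begin{cases}f(\bar x)&\text{if }\pi_n(y)=\pi_n(f(\bar x)),\\ \pi_n(y)&\text{otherwise.}\end{cases}
\]
In both cases, $g(\bar x,y)$ agrees with $y$ in coordinates $0,\dots,n$ and vanishes beyond coordinate $n+1$. Coordinate $n+1$ depends only on coordinates $0,\dots,n$ of the arguments. So $g$ is triangular with finite range, and it is special because $f$ and $\pi_n$ are. Moreover, $\m{B}$ satisfies $g(\bar x,\pi_n(f(\bar x)))\approx f(\bar x)$ and $g(\bar x,0)\approx0$. Hence $a=g(\bar b,\pi_n(a))=g(\bar b,0)=0$. \qed

\medskip\noindent
As $\m{S}$ is subdirectly irreducible, either $J=\{0\}$ or $K_n=\{0\}$ for some $n$. In the first case, $\m{S}$ is term-equivalent to a vector space over $\FF$, so it has two elements and generates a variety with the \CEP.

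Suppose that $K_n=\{0\}$, so that $\pi_n$ is injective on $S$, and let $\m{B}_n:=\m{B}/\ker(\pi_n)$. If $s\approx t$ holds in $\m{B}_n$, then $\pi_n(s)\approx\pi_n(t)$ holds in $\V$, and $s\approx t$ holds in $\m{S}$. So $\m{S}$ belongs to the variety generated by $\m{B}_n$. Identify $B_n$ with $\FF^{n+1}$. The term operations of $\m{B}_n$ of positive arity are precisely the triangular operations, since each of these is induced by a special operation, obtained by appending to each value the sum of its coordinates. They are also precisely the term operations of positive arity of the Boolean ring $\FF^{n+1}$ expanded by the endomorphisms $x\mapsto x_i\varepsilon_j$ for $i\le j\le n$, since coordinate $j$ of a triangular operation is a polynomial over $\FF$, without constant term, in coordinates $0,\dots,j$ of the arguments. Hence the variety generated by $\m{B}_n$ is congruence-distributive and has the \CEP, by Lemma~\ref{l:boolean}. Finally, $\m{S}$ is finite, by J\'onsson's Lemma.
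\end{proof}

For our second example, recall that the \emph{$\Q$-congruences} of a member $\m{A}$ of a quasivariety $\Q$ are the congruences $\The$ with $\m{A}/\The\in\Q$. They form an algebraic lattice in which meets are intersections. Using these lattices in place of congruence lattices defines \emph{relative congruence-distributivity}, the class $\Qrsi$ of \emph{relatively subdirectly irreducible} members of $\Q$, and the \emph{$\Q$-congruence extension property} ($\Q$-\CEP). The latter is again inherited by subalgebras.

Let $Y^+:=\N\times\{0,1\}$ carry the product order, and let $Y$ be obtained by adding a new least element $\bot$. For $U\subseteq Y$, let $\m{R}_U$ be the Boolean ring of all subsets of $U$, expanded by constants $e_j$ for $j\in Y^+$ and endomorphisms $s_{ij}$ for $i\le j$ in $Y$, where
\[
e_j:=\{j\}\cap U,\qquad s_{ij}(x):=\begin{cases}\{j\}\cap U&\text{if }i\in x,\\ \emptyset&\text{otherwise.}\end{cases}
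\]
Let $\m{E}$ be the two-element Boolean ring in which every $e_j$ and $s_{ij}$ is zero. We define
\[
T:=\N\times\{0\},\quad U_n:=\{i\in Y\mid i\le\lan n,1\ran\},\quad\mathcal{U}:=\{T\}\cup\{U_n\mid n\in\N\},
\]
and let $\K:=\{\m{R}_U\mid U\in\mathcal{U}\}\cup\{\m{E}\}$ and $\Q:=\mathbb{ISP}(\K)$. The $\Q$-congruences of an algebra are then the intersections of kernels of homomorphisms into members of $\K$. Since $U_n$ is a downset, $x\mapsto x\cap U_n$ is a homomorphism from $\m{R}_U$ to $\m{R}_{U_n}$ whenever $U_n\subseteq U$. In particular, $\m{R}_Y\in\Q$.

\begin{Lemma}\label{l:rcd}
The class $\Q$ is a relatively congruence-distributive quasivariety, and every member of $\Qrsi$ embeds into a member of $\K$.
\end{Lemma}
\begin{proof}
To see that $\Q$ is a quasivariety, it suffices to show that it contains every ultraproduct $\m{D}$ of members of $\K$. We may assume that each factor has the form $\m{R}_{U(k)}$ with $U(k)\in\mathcal{U}$. The set $U$ of points that belong to $U(k)$ for almost all $k$ is either $Y$ or a member of $\mathcal{U}$, so $\m{R}_U\in\Q$. We obtain a homomorphism
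\[
\sigma\colon\m{D}\to\m{R}_U;\quad x\mapsto\{j\in Y\mid j\in x(k)\text{ for almost all }k\}.
\]
Let $J$ consist of those $x\in D$ for which there is a finite $Z\subseteq Y$ with $x(k)\subseteq Z$ for almost all $k$. This ideal contains every $e_j$ and every value of every $s_{ij}$, so it is closed and $\m{D}/J\in\mathbb{ISP}(\m{E})$. Moreover, if $x\in J$ and $\sigma(x)=\emptyset$, then $x=0$. Hence $\m{D}$ embeds into $\m{R}_U\times\m{D}/J\in\Q$.

The last assertion of the lemma is immediate from the description of $\Q$-congruences. It implies that every member of $\Qrsi$ is finitely subdirectly irreducible. This is clear for $\m{E}$. If $x,y$ are non-empty members of a subalgebra of $\m{R}_U$ with $U\in\mathcal{U}$, then, as $U$ is directed, there are $i\in x$, $i'\in y$, and $j\in U$ with $i,i'\le j$. So $s_{ij}(x)=s_{i'j}(y)=\{j\}$, and any two non-zero closed ideals have a non-zero intersection.

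Hence every completely meet-irreducible $\Q$-congruence of an algebra $\m{A}\in\Q$ is meet-irreducible in the distributive lattice $\Con\m{A}$, and is therefore meet-prime. Every element of the lattice of $\Q$-congruences of $\m{A}$ is thus a meet of meet-prime elements, so this lattice is distributive (cf.~\cite{Dz89}).
\end{proof}

\begin{Theorem}\label{t:quasi}
There exists a relatively congruence-distributive quasivariety $\Q$ of countable signature such that $\Qrsi$ has the $\Q$-congruence extension property and $\Q$ does not.
\end{Theorem}
\begin{proof}
Let $\Q$ be as above. Consider any $U\subseteq Y$, subalgebra $\m{D}$ of $\m{R}_U$, and homomorphism $\f\colon\m{D}\to\m{R}_{U'}$ with $U'\in\mathcal{U}$. We first show that
\begin{equation}\label{e:rigid}
U'\cap Y^+\subseteq U\quad\text{and}\quad\f(x)=x\cap(U'\cup\{\bot\})\ \text{ for all }x\in D.
\end{equation}
For $j\in U'\cap Y^+$, we have $\f(e_j)=\{j\}\ne\emptyset$, so $j\in U$. Given $i\in U'\cup\{\bot\}$, choose $j\in U'\cap Y^+$ with $i\le j$. Then $s_{ij}(\f(x))=\f(s_{ij}(x))$ equals $\f(e_j)=\{j\}$ if $i\in x$, and $\emptyset$ otherwise. So $i\in\f(x)$ if and only if $i\in x$, proving~\eqref{e:rigid}.

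By Lemma~\ref{l:rcd}, to prove that $\Qrsi$ has the $\Q$-\CEP, it suffices to consider the members of $\K$. The case of $\m{E}$ is trivial. So let $\m{D}$ be a subalgebra of $\m{R}_U$ with $U\in\mathcal{U}$. It is enough to extend to $\m{R}_U$ any homomorphism $\f$ from $\m{D}$ to a member of $\K$. If the codomain is $\m{R}_{U'}$, then~\eqref{e:rigid} gives either $U'=U=T$, or $U'=U_l$ and $U=U_n$ with $l\le n$. In both cases, $x\mapsto x\cap U'$ is the required extension. If the codomain is $\m{E}$, then $\f$ vanishes on each finite $x\in D$, since $x=\sum_{j\in x}s_{jj}(x)$. By the prime ideal theorem, applied to the quotient of $R_U$ by its ideal of finite sets, $\f$ extends to a ring homomorphism from $R_U$ to $E$ that vanishes on all finite sets. Such a map is a homomorphism from $\m{R}_U$ to $\m{E}$.

Finally, $\m{R}_{Y^+}$ is a subalgebra of $\m{R}_Y\in\Q$ and, as $T$ is a downset of $Y^+$, the map $x\mapsto x\cap T$ is a homomorphism from $\m{R}_{Y^+}$ to $\m{R}_T$. Its kernel is a $\Q$-congruence $\The$ that identifies $e_{\lan0,1\ran}$, but not $e_{\lan0,0\ran}$, with $0$. Let $\f$ be any homomorphism from $\m{R}_Y$ to a member of $\K$ such that $\The\subseteq\ker(\f)$. Its codomain cannot be $\m{R}_{U_n}$, where $e_{\lan0,1\ran}\ne0$. Nor can it be $\m{R}_T$, since~\eqref{e:rigid} would give $\bot\in\f(\{\bot\})\subseteq T$. So the codomain is $\m{E}$ and $\f(e_{\lan0,0\ran})=0$. Hence every $\Q$-congruence of $\m{R}_Y$ containing $\The$ identifies $e_{\lan0,0\ran}$ with $0$, and $\Q$ does not have the $\Q$-\CEP.
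\end{proof}

\begin{Remark}
Both examples in this section have infinitely many operation symbols. We do not know if Theorems~\ref{t:permutable} and~\ref{t:quasi} hold with a finite signature.
\end{Remark}


\end{document}
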